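\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LR}{L^2({\mathbb R})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\def\hypergeom#1#2#3#4#5{{}_#1 F_{#2}\left({#3\atop#4}; \ #5\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[M\"untz--Legendre polynomials and Alpert wavelets]{M\"untz--Legendre polynomials and the hypergeometric basis for the Alpert multiresolution analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C40, 41A15, 33C20}
\keywords{Multiwavelets, Hypergeometric functions, M\"untz--Legendre polynomials}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Geronimo and Iliev for an orthonormal wavelet basis of the Alpert multiresolution analysis. Their polynomials turn out to be M\"untz--Legendre polynomials for the exponents $0,1,\dots,n$, sorted by parity. The vanishing moments, the orthonormality and the coefficients are all read off from one partial fraction expansion, and no summation theorem is needed. The same expansion gives the ${}_4F_3$ formula for the matrices in the wavelet equation and the ${}_2F_3$ formula for the Fourier transforms.
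\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Piecewise polynomials of degree at most $n$, with jumps allowed at the knots, give one of the simplest multiresolution analyses with several scaling functions. Alpert \cite{alb} constructed wavelets for these spaces in order to obtain sparse representations of integral operators. The scaling functions are Legendre polynomials. The wavelets are not unique, and it is natural to look for a choice that is equally explicit.

Geronimo and Marcell\'an \cite{gm} singled out one choice by requiring the matrices in the wavelet equation to be triangular. Geronimo and Iliev \cite{gi} then found these wavelets in closed form. Their proof starts from the formula for the coefficients. It checks two families of moment conditions, the orthogonality and the normalization in turn, using an interpolation identity and a family of sums evaluated by the Chu--Vandermonde theorem. From the same lemmas they go on to derive a product formula for the moments \cite[\S\S4--5]{gi}. Later Geronimo, Iliev and Van Assche \cite[\S4]{giv} treated Alpert's original basis, which is a different one. They computed Mellin transforms by partial fractions and read off vanishing moments from the zeros, while orthonormality was obtained by a separate Gram--Schmidt step.

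In this paper we take the product formula for the moments as the definition of the wavelets. Once common factors are cancelled, its zeros and all but one of its poles pair off under $s\mapsto-s-1$. This is the Mellin transform of a M\"untz--Legendre polynomial \cite{bez}. The normalization then reduces to a product in which every factor cancels, and the orthogonality to an inclusion between two sets of exponents. The M\"untz--Legendre construction is classical, and we prove the little that we need of it in Lemma~\ref{ml}. Our contribution is its identification with the basis of \cite{gi}, which to our knowledge has not been noticed, and the proof that results. No statement from \cite{gi}, \cite{giv} or \cite{gm} is assumed.

The plan is the following. Section~\ref{se2} fixes the notation. Section~\ref{se3} contains the whole proof of the main theorem of \cite{gi}, together with uniqueness. In Section~\ref{se4} we pass to the wavelet basis and compute the matrices in the wavelet equation, and in Section~\ref{se5} we compute the Fourier transforms.

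\section{Preliminaries}\label{se2}

Fix an integer $n\ge0$. For $p\in\Z$ let $V_p$ consist of the functions in $\LR$ which are polynomials of degree at most $n$ on each interval $[2^{-p}j,2^{-p}(j+1))$, $j\in\Z$, and let $W_p$ be the orthogonal complement of $V_p$ in $V_{p+1}$. The union of the $V_p$ contains the dyadic step functions, so it is dense. A function in their intersection is a square integrable polynomial on each half-line, so it is zero. Hence
\begin{equation}\label{sum}
\LR=\bigoplus_{p\in\Z}W_p.
\end{equation}
The scaling functions are $\phi_l(t)=\hat p_l(2t-1)\chi_{[0,1)}(t)$, $0\le l\le n$, where $\hat p_l$ is the Legendre polynomial orthonormal on $[-1,1]$. They are mutually orthogonal, $\|\phi_l\|^2=\frac12$, and (see \cite[Chapter IV]{sz})
\begin{equation}\label{leg}
\hat p_l(2t-1)=\sqrt{\frac{2l+1}{2}}\sum_{s=0}^l(-1)^{l+s}\frac{(l+s)!}{(s!)^2(l-s)!}\,t^s.
\end{equation}

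We write $\ip fg=\int_0^1f(t)g(t)\,dt$ and $(a)_k=a(a+1)\cdots(a+k-1)$, with empty products equal to $1$. As usual,
$$
\hypergeom{u}{v}{a_1,\dots,a_u}{b_1,\dots,b_v}{z}=\sum_{r=0}^\infty\frac{(a_1)_r\cdots(a_u)_r}{(b_1)_r\cdots(b_v)_r}\frac{z^r}{r!}.
$$

\section{Construction of the functions}\label{se3}

The problem posed in \cite{gi} is to find real functions $h^n_0,\dots,h^n_n$ on $[-1,1)$ such that, for all $m,l\in\{0,\dots,n\}$,
\begin{enumerate}[(i)]
\item the restrictions of $h^n_m$ to $[-1,0)$ and to $[0,1)$ are polynomials of degree at most $n$,
\item $\int_{-1}^1t^sh^n_m(t)\,dt=0$ for $s=0,\dots,n$,
\item $\int_{-1}^1h^n_m(t)h^n_l(t)\,dt=2\delta_{m,l}$,
\item $h^n_m(-t)=(-1)^{m+1}h^n_m(t)$ for $0<t<1$,
\item $\int_0^1t^sh^n_m(t)\,dt=0$ for $s=0,\dots,m-1$.
\end{enumerate}
The following is \cite[Theorem 1]{gi}, supplemented by the uniqueness statement, whose matrix form is \cite[Theorem 4]{gm}.

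\begin{theorem}\label{main}
For $0\le i,k\le n$, with $i=0$ or $i$ odd, put
\begin{align}\label{d}
d^i_{n,k}={}&(-1)^n\frac{\sqrt{2n-2i+1}}{(-n)_i}\,\frac{(-n)_k(n-i+1)_k}{(k!)^2}\nonumber\\
&\times\prod_{r=0}^{\frac{i-1}2}(n+k+1-2r)\prod_{r=0}^{\frac{i-3}2}(n-k-1-2r).
\end{align}
Define, for $0\le t<1$,
\begin{equation}\label{h}
h^n_{n-i}(t)=\begin{cases}
\sum_{k=0}^nd^i_{n,k}t^k&\text{if $i=0$ or $i$ is odd},\\[4pt]
\sum_{k=0}^{n-1}d^{i-1}_{n-1,k}t^k&\text{if $i>0$ is even},
\end{cases}
\end{equation}
and extend to $[-1,0)$ as a polynomial by {\rm(iv)}. Then $h^n_0,\dots,h^n_n$ satisfy {\rm(i)--(v)}. These conditions determine each $h^n_m$ up to sign.
\end{theorem}

The proof rests on one lemma, which is the basic property of M\"untz--Legendre polynomials; see \cite[\S2]{bez}.

\begin{lemma}\label{ml}
Let $E$ be a finite set of nonnegative integers and let $m\ge0$ be an integer not in $E$. With either choice of sign, expand in partial fractions
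\begin{equation}\label{R}
R(s)=\pm\frac{\sqrt{2m+1}}{s+m+1}\prod_{a\in E}\frac{s-a}{s+a+1}=\sum_{k\in E\cup\{m\}}\frac{c_k}{s+k+1},
\end{equation}
and put $f(t)=\sum_{k\in E\cup\{m\}}c_kt^k$. Then $\ip f{t^s}=R(s)$ for $s\ge0$. Moreover, $\ip f{t^a}=0$ for $a\in E$, and $\ip ff=1$.
\end{lemma}

\begin{proof}
The expansion exists because $R$ has simple poles and vanishes at infinity. Since $\ip{t^k}{t^s}=1/(s+k+1)$, it says that $\ip f{t^s}=R(s)$, and this is zero for $s\in E$. Consequently only the term $c_mt^m$ contributes to $\ip ff$. As $c_m$ is the residue of $R$ at $-m-1$,
\[
\ip ff=c_mR(m)=\prod_{a\in E}\frac{m+a+1}{m-a}\cdot\frac{m-a}{m+a+1}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\le m\le n$ let
$$
E_m=\{a\in\{0,\dots,n\}:\ a<m\ \text{ or }\ a-m\text{ is odd}\}.
$$
If (i) and (iv) hold, then by symmetry the integral in (ii) is $0$ for $s-m$ even and $2\ip{h^n_m}{t^s}$ for $s-m$ odd. Similarly, the integral in (iii) is $0$ for $l-m$ odd and $2\ip{h^n_m}{h^n_l}$ for $l-m$ even. So the problem is to find polynomials $f_0,\dots,f_n$ of degree at most $n$, the restrictions of the $h^n_m$ to $[0,1)$, such that
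\begin{equation}\label{red}
\ip{f_m}{t^a}=0\quad(a\in E_m),\qquad\ip{f_m}{f_l}=\delta_{m,l}\quad(l-m\text{ even}).
\end{equation}

\emph{Existence.} Let $R_m$ and $f_m$ be given by Lemma~\ref{ml} with $E=E_m$ and the sign $(-1)^q$, where $q$ is the number of elements of $E_m$ larger than $m$. The lemma gives the first condition in \eqref{red} and the case $l=m$ of the second. If $m<l$ and $l-m$ is even, then
$$
E_m\cup\{m\}\subset E_l,
$$
so $f_l$ is orthogonal to every power of $t$ occurring in $f_m$. This proves \eqref{red}.

\emph{Coefficients.} We show that $f_m$ is the polynomial \eqref{h} with $i=n-m$. If $i>0$ is even, then $n\notin E_m$, and $f_m$ does not change when $n$ and $i$ are lowered by one. We may therefore assume that $i=0$ or $i$ is odd. The elements of $E_m$ larger than $m$ are then $n-2r$, $0\le r\le\frac{i-1}2$. The elements of $\{0,\dots,n\}$ outside $E_m\cup\{m\}$ are $n-1-2r$, $0\le r\le\frac{i-3}2$. Inserting the factors that correspond to the latter in the numerator and the denominator of \eqref{R}, we get
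\begin{equation}\label{full}
R_m(s)=\frac{\sqrt{2m+1}}{(s+1)_{n+1}}\prod_{a=0}^{m-1}(s-a)\prod_{r=0}^{\frac{i-1}2}(n-s-2r)\prod_{r=0}^{\frac{i-3}2}(n+s-2r).
\end{equation}
The coefficient of $t^k$ in $f_m$ is the residue at $s=-k-1$. At this point $1/(s+1)_{n+1}$ has residue $(-n)_k/(n!\,k!)$, the first product equals $(-1)^mm!\,(m+1)_k/k!$, and the other two are the products in \eqref{d}. Since $(-1)^mm!/n!=(-1)^n/(-n)_i$, the residue is $d^i_{n,k}$.

\emph{Uniqueness.} Let $g_0,\dots,g_n$ be another solution of \eqref{red}, and suppose by downward induction that $g_l=\pm f_l$ for all $l>m$. Then $g_m$ and $f_m$ are both orthogonal to the powers $t^a$, $a\in E_m$, and to $f_{m+2},f_{m+4},\dots$ (indices at most $n$). These are $n$ polynomials in all. They are linearly independent, because the $f_l$ among them are orthonormal and orthogonal to the powers. Their orthogonal complement in the polynomials of degree at most $n$ is thus a line, and $g_m=\pm f_m$.
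\end{proof}

\begin{rem}
List the powers $1,t,\dots,t^n$ so that those whose exponents have parity opposite to $m$ come first, followed by the rest in increasing order. Then $E_m$ is the set of exponents listed before $m$. Up to sign, $f_m$ is therefore the polynomial that the Gram--Schmidt process on $[0,1]$ produces from $t^m$. For instance, if $n=3$ and $m=0$, then $E_0=\{1,3\}$ and
$$
R_0(s)=\frac{(1-s)(3-s)}{(s+1)(s+2)(s+4)},\qquad f_0(t)=\frac83-\frac{15}2\,t+\frac{35}6\,t^3.
$$
\end{rem}

\begin{rem}
Formula \eqref{full} is the moment formula obtained in \cite[\S4]{gi}. The factors that cancel in passing from \eqref{full} back to \eqref{R} account for the vanishing coefficients noted in \cite[Lemma 5]{gi}, which are used there to prove orthogonality. Here the corresponding powers are absent from the start.
\end{rem}

\section{Wavelets and the wavelet equation}\label{se4}

Set $\psi^n_m(t)=h^n_m(2t-1)\chi_{[0,1)}(t)$. For completeness we include the standard argument \cite{alb} that these functions generate a basis.

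\begin{theorem}
The functions $2^{p/2}\psi^n_m(2^pt-j)$, where $p,j\in\Z$ and $0\le m\le n$, are an orthonormal basis of $\LR$. Those with $p\ge0$ and $0\le j<2^p$, together with $\sqrt2\phi_0,\dots,\sqrt2\phi_n$, are an orthonormal basis of $L^2([0,1])$.
\end{theorem}

\begin{proof}
The elements of $V_1$ supported in $[0,1]$ form a space of dimension $2n+2$. By (i)--(iii), the $2n+2$ functions $\sqrt2\phi_l$ and $\psi^n_m$ are an orthonormal system in it, hence a basis. Translating and dilating, we see that the functions with a given $p$ are an orthonormal basis of $W_p$, and \eqref{sum} gives the first statement. The second follows by restricting $\LR=V_0\oplus W_0\oplus W_1\oplus\cdots$ to $[0,1]$.
\end{proof}

The remaining formulas come from the moments $R_m(s)=\ip{h^n_m}{t^s}$. For given $m$ we keep the number $q$ from the proof of Theorem~\ref{main} and put
\begin{equation}\label{qN}
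q=\left\lfloor\frac{n-m+1}2\right\rfloor,\qquad N=m+2q-1.
\end{equation}
Thus $N=n$ if $n-m$ is odd, $N=n-1$ if $n-m$ is even, and $E_m$ consists of $0,\dots,m-1$ and $m+1,m+3,\dots,N$.

\begin{lemma}
As rational functions of $s$,
\begin{align}
R_m(s)&=\sqrt{2m+1}\,\frac{(s-m+1)_m}{(s+1)_{m+1}}\,\frac{(\frac{m+1-s}2)_q}{(\frac{m+2+s}2)_q},\label{mom}\\
\frac{R_m(s+2)}{R_m(s)}&=\frac{(s+1)^2(s+2)^2}{(s-m+2)(s+m+3)(s-N)(s+N+3)}.\label{ratio}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{mom} is \eqref{R} with the factors for $a<m$ and $a>m$ grouped separately. When $s$ is replaced by $s+2$, its two fractions are multiplied, respectively, by
\[
\frac{(s+1)^2(s+2)^2}{(s-m+1)(s-m+2)(s+m+2)(s+m+3)}\quad\text{and}\quad\frac{(s-m+1)(s+m+2)}{(s-N)(s+N+3)}.\qedhere
\]
\end{proof}

Let $\Phi_n=[\phi_0,\dots,\phi_n]^T$ and $\Psi_n=[\psi^n_0,\dots,\psi^n_n]^T$. The wavelet equation is
$$
\Psi_n\left(\frac{t+1}2\right)=D^n_{-1}\Phi_n(t+1)+D^n_1\Phi_n(t).
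$$
The orthogonality of the $\phi_l$, their symmetry and (iv) give
$$
(D^n_1)_{m,l}=2\ip{h^n_m}{\phi_l},\qquad(D^n_{-1})_{m,l}=(-1)^{m+l+1}(D^n_1)_{m,l}.
$$

\begin{theorem}\label{matrix}
The matrix $D^n_1$ is upper triangular, and for $m\le l\le n$
\begin{align}\label{D}
(D^n_1)_{m,l}={}&(-1)^{l+m}\sqrt{2(2m+1)(2l+1)}\,\frac{(l+m)!\,(\frac12)_q}{(l-m)!\,(2m+1)!\,(m+1)_q}\nonumber\\
&\times\hypergeom43{\frac{m-l}2,\ \frac{m-l+1}2,\ \frac{m+l+1}2,\ \frac{m+l+2}2}{m+\frac32,\ \frac{m-N}2,\ \frac{m+N+3}2}{1}.
\end{align}
The series is terminating and balanced. The diagonal entries are $\sqrt2\,(\frac12)_q/(m+1)_q>0$.
\end{theorem}

\begin{proof}
By \eqref{leg}, $(D^n_1)_{m,l}=\sum_{s=0}^lT_s$, where
$$
T_s=\sqrt{2(2l+1)}\,(-1)^{l+s}\frac{(l+s)!}{(s!)^2(l-s)!}\,R_m(s).
$$
Since $R_m$ vanishes on $E_m$, only the terms with $s=m+2r$, $r\ge0$, survive. In particular the sum is zero for $l<m$. For $l\ge m$, equation \eqref{mom} shows that $T_m$ is the factor in front of the ${}_4F_3$, and \eqref{ratio} gives
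$$
\frac{T_{s+2}}{T_s}=\frac{(s-l)(s-l+1)(s+l+1)(s+l+2)}{(s-m+2)(s+m+3)(s-N)(s+N+3)}.
$$
For $s=m+2r$ this is the ratio of consecutive terms of the ${}_4F_3$, and it vanishes at the last term of the sum, where $s=l$ or $s=l-1$. The upper parameters add up to $2m+2$ and the lower ones to $2m+3$, so the series is balanced.
\end{proof}

\begin{rem}
Theorem~\ref{matrix} is \cite[Theorem 11]{gi}, with the three cases there written as one. For $m=n-i$ with $i=2q-1$, and $l=n-j$, the constants are matched by $i!!=2^q(\frac12)_q$ and $(2m+2q)!=2^{2q-1}(2m+1)!\,(m+1)_q(m+\frac32)_{q-1}$.
\end{rem}

\section{Fourier transform}\label{se5}

Let $\hat h^n_m(\theta)=\int_{-1}^1h^n_m(t)e^{-\ii\theta t}\,dt$, so that $\hat\psi^n_m(\theta)=\frac12e^{-\ii\theta/2}\,\hat h^n_m(\theta/2)$.

\begin{theorem}\label{fourier}
For $0\le m\le n$, with $q$ and $N$ as in \eqref{qN},
\begin{align}\label{F}
\hat h^n_m(\theta)={}&\frac{2(-1)^q\sqrt{2m+1}\;q!\,(N+2)!}{(2q+1)!\,(2m+2q+2)!\,(m+q+\frac32)_q}\,(-\ii\theta)^{N+2}\nonumber\\
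&\times\hypergeom23{\frac{N+3}2,\ \frac{N+4}2}{\frac{N-m+4}2,\ \frac{N+m+5}2,\ N+\frac52}{-\frac{\theta^2}4}.
\end{align}
\end{theorem}

\begin{proof}
By (iv), $\int_{-1}^1t^sh^n_m(t)\,dt$ is $0$ for $s-m$ even and $2R_m(s)$ for $s-m$ odd. In the second case it vanishes for $s\le N$, since then $s\in E_m$. Expanding the exponential, we obtain
$$
\hat h^n_m(\theta)=\sum_{r=0}^\infty U_{N+2+2r},\qquad U_s=2R_m(s)\frac{(-\ii\theta)^s}{s!}.
$$
By \eqref{mom} and $(-q)_q=(-1)^qq!$, the term $U_{N+2}$ is the factor in front of the ${}_2F_3$. By \eqref{ratio},
$$
U_{s+2}=\frac{-\theta^2(s+1)(s+2)}{(s-m+2)(s+m+3)(s-N)(s+N+3)}\,U_s,
$$
and for $s=N+2+2r$ the multiplier is the ratio of consecutive terms of the ${}_2F_3$.
\end{proof}

\begin{rem}
Theorem~\ref{fourier} is \cite[Theorem 15]{gi}, again with no distinction of cases. The constants are matched by
$$
2^{2q-1}(N+1)!\,(2m+2q+2)!\,(m+q+\tfrac32)_q=(2N+3)!\,(m+q+1)!.
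$$
\end{rem}

\end{document}
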